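# Extremality of the canonical bath in the information-theoretic decomposition of the entropy production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production of an open system splits into the system-bath mutual information and a displacement of the bath from equilibrium. Simulations of two finite models have shown that this split can differ between bath states that generate the same reduced dynamics. We determine the dependence analytically, in the thermodynamic limit, for arbitrary bath Hamiltonians and bounded couplings of any strength. Among dynamically equivalent states, the canonical state minimizes the mutual information and pure states maximize it. A stationary ensemble attains the minimum if and only if its weights have asymptotically Boltzmann ratios on the transitions probed by the system. Microcanonical baths exceed the minimum by at least an explicit amount that does not depend on the shell width. When the thermal energy distribution is locally flat and all nearby shells are dynamically equivalent, we obtain the exact width dependence and prove that it is monotonic. For the resonant level model we give it in closed form at weak coupling, and show at any coupling that fixing the particle number also changes the split.

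---

Statistical physics owes much of its power to the fact that its predictions rarely depend on the ensemble chosen for a large system. This need not extend to microscopic accounts of irreversibility, which involve nonlinear functions of the state. A standard account is due to Esposito, Lindenberg, and Van den Broeck [1] (see Ref. [2] for a review). It concerns a system and a bath with Hamiltonian

$$H=H_S+H_B+H_I, \tag{1}$$

evolving unitarily from a product state $\rho_S(0)\otimes\rho$. The entropy production is $\sigma=\Delta S_S-\beta Q$, where $\Delta S_S$ is the entropy change of the system and $Q$ is the energy lost by the bath ($\hbar=k_B=1$). When $\rho$ is the Gibbs state $\tau=e^{-\beta H_B}/Z_B$, it equals the mutual information $I_{SB}$ plus the relative entropy $D[\rho_B(t)\|\tau]$.

Ptaszyński and Esposito [3] extended this identity to any $\rho$:

$$\sigma=I_{SB}+\Delta D,\qquad \Delta D=D[\rho_B(t)\|\tau]-D[\rho\|\tau]. \tag{2}$$

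They simulated a random matrix bath and a bath of seven fermionic modes, and found that states with nearly the same $\sigma$ give different $I_{SB}$. In the first model $I_{SB}$ was lowest for the canonical state, grew as the microcanonical shell was narrowed, and was highest for a pure state. They left open whether fixing the particle number matters. Later work followed the decomposition over all time scales in finite baths [4], and found numerically that equilibrium entanglement with a small bath depends on the ensemble [5]. Global constraints are also known to affect shared information in classical mean-field models [6]. To our knowledge, the observed ordering of canonical and microcanonical baths has not been proved, nor shown to survive the thermodynamic limit.

In this Letter we prove this ordering and identify exactly which stationary ensembles reproduce the canonical split. Proofs not given in the text are in the Supplemental Material (Secs. S1–S5).

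We consider a sequence of finite-dimensional baths labeled by $K$, and $o(1)$ refers to $K\to\infty$. The time $t$, the inverse temperature $\beta>0$, the system dimension $d$, $H_S$, and $\rho_S(0)$ are fixed. The Hamiltonian $H_B$ is arbitrary. The coupling is $H_I=\sum_\alpha S_\alpha\otimes B_\alpha$, with finitely many fixed $S_\alpha$ and Hermitian $B_\alpha$ bounded uniformly in $K$. We call $\rho$ *dynamically equivalent* to $\tau$ if

$$\mathrm{Tr}[(\rho-\tau)B_{\alpha_1}(s_1)\cdots B_{\alpha_k}(s_k)]\to0 \tag{3}$$

for every fixed choice of indices and times, where $A(s)=e^{iH_Bs}Ae^{-iH_Bs}$. The bath enters the Dyson series only through these functions. Hence $\Delta S_S$, $Q=\Delta\langle H_S+H_I\rangle$, and $\sigma$ take their thermal values up to $o(1)$. Any excess of $I_{SB}$ is then offset by an equal deficit of $\Delta D$, so it suffices to study $I_{SB}$.

Write $\rho_S(0)=\sum_jp_j|j\rangle\langle j|$. The bath evolves by the channel $\Phi(\rho)=\sum_aV_a\rho V_a^\dagger$, where $a=(i,j)$ takes $\nu\le d^2$ values and $V_a=\sqrt{p_j}\langle i|e^{-iHt}|j\rangle$. Our main tool is the operator $X$ on $\mathbb C^\nu\otimes\mathcal H_B$ with entries

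$$X_{ab}=V_a^\dagger V_b. \tag{4}$$

These are the bath operators that the system probes during the evolution. They satisfy $\sum_aX_{aa}=1$ and $0\le X\le d$. In products with $X$, bath operators are extended by the identity on $\mathbb C^\nu$. Since $\Phi(\rho)$ and $\rho^{1/2}X\rho^{1/2}$ have the same nonzero spectrum,

$$I_{SB}=\Delta S_S+G(\rho),\qquad G(\rho)=S(\rho^{1/2}X\rho^{1/2})-S(\rho), \tag{5}$$

where $G$ is the entropy change of the bath.

**Our first result** is that every dynamically equivalent state obeys

$$I_{SB}^{\rm th}-o(1)\le I_{SB}\le I_{SB}^{\rm pure}+o(1). \tag{6}$$

Here $I^{\rm th}_{SB}$ is the value for $\rho=\tau$, and $I_{SB}^{\rm pure}=\Delta S_S^{\rm th}+S(\bar X)$ with $\bar X_{ab}=\mathrm{Tr}(\tau X_{ab})$.

The upper bound is the known entropy exchange bound [7]. The state $\rho^{1/2}X\rho^{1/2}$ has marginals $\rho$ and $\bar X+o(1)$, so subadditivity gives the bound, with equality for pure $\rho$. The lower bound is proved in Sec. S2. It is akin to the local thermodynamic stability of Gibbs states [8], but requires no spatial structure. Its proof shows that a variational formula for $G$ [9] is nearly optimized, for $\rho=\tau$, by a fixed polynomial in the operators $X(s)$. By Eq. (3), that trial operator does equally well for $\rho$.

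Let us now consider stationary ensembles, $[\rho,H_B]=0$. Let $|n\rangle$ be a common eigenbasis, with energies $E_n$ and weights $\rho_n$ and $\tau_n$. Put

$$f_n=\rho_n/\tau_n,\qquad \omega_{mn}=E_m-E_n,\qquad x_{mn}=\sum_{ab}|\langle m|X_{ab}|n\rangle|^2 .$$

The deviation of $\rho_m/\rho_n$ from $e^{-\beta\omega_{mn}}$ on the probed transitions is measured by

$$\mathcal M=\sum_{mn}x_{mn}\min(\tau_m,\tau_n)\left(\sqrt{f_m}-\sqrt{f_n}\right)^2. \tag{7}$$

**Our second result** is that every stationary, dynamically equivalent ensemble obeys

$$I_{SB}-I_{SB}^{\rm th}\ge\frac{\mathcal M}{4d}-o(1), \tag{8}$$

and that

$$I_{SB}-I_{SB}^{\rm th}\to0\quad\Longleftrightarrow\quad\mathcal M\to0 \tag{9}$$

(Secs. S2 and S3).

The criterion does not require canonical energy fluctuations. For $\rho\propto\tau e^{-|H_B-E|/L}$ one has $|\ln f_m-\ln f_n|\le|\omega_{mn}|/L$, so $\mathcal M\le\nu\|[H_B,X]\|^2/(2L^2)$. If such a state is dynamically equivalent, it reproduces the canonical split however slowly $L$ diverges. Flat ensembles behave differently.

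*Example 1: Microcanonical shell.* Let $\rho$ be dynamically equivalent and proportional to a projector commuting with $H_B$. This covers shells of any position and width, both possibly depending on $K$, as well as single eigenstates. Then

$$I_{SB}-I_{SB}^{\rm th}\ge\frac1{2d}\sum_{mn}x_{mn}\min(\tau_m,\tau_n)\left(1-e^{-\beta|\omega_{mn}|/2}\right)-o(1). \tag{10}$$

The sum is a thermal quantity that does not involve the shell. No choice of shell can therefore close the gap, unless the spectral weight of $X$ concentrates at zero frequency.

To derive Eq. (10), take $\omega_{mn}>0$ and $q=e^{-\beta\omega_{mn}/2}$. Flatness gives $\sqrt{\rho_m\rho_n}\le\rho_m$, so

$$\tau_m\left(\sqrt{f_m}-\sqrt{f_n}\right)^2=\left(\sqrt{\rho_m}-q\sqrt{\rho_n}\right)^2\ge(1-2q)\rho_m+q^2\rho_n. \tag{11}$$

The right side is linear in $\rho$. After summation, Eq. (3) lets us replace $\rho$ by $\tau$, which turns it into $2(1-q)\tau_m$ (Sec. S3). Equation (8) then gives Eq. (10).

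The exact value for a shell $|H_B-E_K|\le\delta$ of fixed width requires one further assumption. For some constants $\mathcal N_K$, let

$$\mathcal N_K\mathrm{Tr}[\tau\,\mathbb 1_J(H_B-E_K)A]-|J|\,\mathrm{Tr}(\tau A)\to0 \tag{12}$$

for every bounded interval $J$ and every product $A$ as in Eq. (3), including $A=1$. This says that the thermal energy distribution is locally flat near $E_K$, and that nearby shells are dynamically equivalent. It is verified below for free fermions.

**Our third result** is that, under Eq. (12), the shell gives $I_{SB}=I(\delta)+o(1)$, where

$$I(\delta)=\Delta S_S^{\rm th}+\frac{\int dE\,e^{-\beta E}\,\mathrm{Tr}\,\eta(P_EXP_E)}{\int dE\,e^{-\beta E}\,\mathrm{Tr}_BP_E}. \tag{13}$$

Here $\eta(x)=-x\ln x$, and $P_E$ projects on $|H_B-E|\le\delta$. The weighted trace in Eq. (13) is the crossed-product trace that describes microcanonical ensembles in holography [10]. The function $I(\delta)$ has three properties (Sec. S4):

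1. It converges as $K\to\infty$ whenever the thermal correlation functions do.
2. It is nonincreasing in $\delta$.
3. With $\lambda$ the smallest nonzero eigenvalue of $\bar X$,

$$\frac{C(\delta)}{2d}\le I_{SB}^{\rm pure}-I(\delta)\le\frac{C(\delta)}{\lambda},\qquad C(\delta)=\sum_{mn}\tilde x_{mn}\sqrt{\tau_m\tau_n}\,\frac{\sinh[\beta(\delta-|\omega_{mn}|/2)_+]}{\sinh\beta\delta}. \tag{14}$$

In Eq. (14), $\tilde x_{mn}$ is $x_{mn}$ computed from $X-\bar X$, and $y_+=\max(y,0)$. Suppose that $\lambda$ stays away from zero, and take $\delta\to0$ after $K\to\infty$. The shell then reaches the pure-state value exactly when the limiting spectrum of $X-\bar X$ has no delta peak at zero frequency.

*Example 2: Resonant level coupled to free fermions.* Following Ref. [3], we take $H_S=\epsilon_dc_d^\dagger c_d$, $H_B=\sum_{k=1}^K\epsilon_kc_k^\dagger c_k$, and $H_I=\Omega\sum_k(c_d^\dagger c_k+\mathrm{H.c.})$. The $\epsilon_k$ are equally spaced in $[-\Lambda/2,\Lambda/2]$, and $\Gamma=2\pi\Omega^2(K-1)/\Lambda$ is fixed. The level is initially occupied.

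Section S5 shows that Eq. (12) holds with $E_K=\mathrm{Tr}(\tau H_B)$. It also establishes dynamical equivalence for the exponential window above with $L\to\infty$, and for the restriction of $\tau$ to the particle number $N$ closest to its mean.

The Heisenberg evolution is $c_d(t)=v_0c_d+\sum_kv_kc_k$. Put $T=\sum_{k\ge1}|v_k|^2$, and let $b=T^{-1/2}\sum_kv_kc_k$ be the corresponding mode on the bath Fock space. Equation (4) gives, up to an irrelevant sign of $b$,

$$X=\begin{pmatrix}Tbb^\dagger&\sqrt T\,b\\ \sqrt T\,b^\dagger&1-Tbb^\dagger\end{pmatrix}. \tag{15}$$

Keeping the off-diagonal entries in Eqs. (10) and (8), we find at any coupling strength

$$I_{SB}^{\rm shell}-I_{SB}^{\rm th}\ge\frac12\sum_k|v_k|^2\,\frac{1-e^{-\beta|\epsilon_k|/2}}{1+e^{\beta|\epsilon_k|}}-o(1), \tag{16}$$

$$I_{SB}^{{\rm fixed}\,N}-I_{SB}^{\rm th}\ge\frac12\sum_k\frac{|v_k|^2}{1+e^{\beta|\epsilon_k|}}-o(1). \tag{17}$$

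Since $|v_k|^2\le\Omega^2t^2=O(1/K)$, the weights $|v_k|^2$ cannot concentrate at $\epsilon_k=0$. Both gaps therefore stay away from zero whenever $T$ does. Equation (17) answers the question left open in Ref. [3]: fixing the particle number changes the split even for an infinite bath. Moreover, Eq. (14) shows that $I^{\rm pure}_{SB}-I(\delta)$ is of order $\delta$ for narrow shells (Sec. S5).

Equation (13) can be evaluated at weak coupling. Let $|\epsilon_d|<\Lambda/2$, take $K\to\infty$, and then take $\Gamma\to0$ at fixed $\Gamma t$, so that $T\to1-e^{-\Gamma t}$ [11]. Write $n=1/(1+e^{\beta\epsilon_d})$, $p=T(1-n)$, and $h(p)=\eta(p)+\eta(1-p)$. Then

$$\begin{aligned}
I_{SB}^{\rm th}&=h(p)+h(n+p)-h(n),\\
I(\delta)&=h(p)+(1-n)h(T)-\vartheta\,[(1+T)\ln(1+T)-T\ln T],\\
I_{SB}^{\rm pure}&=2h(p),
\end{aligned} \tag{18}$$

where

$$\vartheta=\frac{\sinh[\beta(\delta-|\epsilon_d|/2)_+]}{2\cosh(\beta\epsilon_d/2)\sinh\beta\delta}.$$

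After relaxation ($T\to1$) the three values are $0$, $h(n)-2\vartheta\ln2$, and $2h(n)$. Even an infinitely wide shell retains the correlation $h(n)-2\min(n,1-n)\ln2$, which is positive unless $\epsilon_d=0$. In Eq. (18) a narrow shell does not reach $I^{\rm pure}_{SB}$, because taking $\Gamma\to0$ first makes $b^\dagger b$ a conserved quantity of the bath.

*Conclusions.* The ensemble dependence observed in Ref. [3] survives the thermodynamic limit and follows a general rule. At given bath correlation functions, the canonical state assigns the smallest possible share of the entropy production to system-bath correlations. A stationary ensemble does the same exactly when its weights have asymptotically Boltzmann ratios on the probed transitions. Microcanonical shells fail this test when those transitions carry energy, and fixed-number ensembles fail it when they carry particles.

The results concern fixed times and bounded couplings, so they do not cover linearly coupled bosonic baths. Condition (3) is also stronger than agreement of the reduced state at a single time. The exact formula (13) rests on Eq. (12), which we verified only for free fermions. Equations (6)–(10) do not need that assumption.

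---

# Supplemental Material

## S1. Preliminaries

Below, $C$ denotes constants independent of $K$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ are the Hilbert–Schmidt product and norm.

With $U=e^{-iHt}$,

$$\|X\|=\Big\|\sum_aV_aV_a^\dagger\Big\|=\|\mathrm{Tr}_S[U(\rho_S(0)\otimes1)U^\dagger]\|\le d .$$

The identity $[H_B,U]=-[H_S+H_I,U]$ gives $\|[H_B,X]\|\le C$. In the interaction picture, each $X_{ab}$ is a Dyson series in the $B_\alpha(s)$ that converges in norm, uniformly in $K$.

Two reductions are available when proving Eqs. (6), (8), and (9).

First, we may assume $\rho>0$. Mixing in a sufficiently small, $K$-dependent multiple of $\tau$ changes $G$ and $\mathcal M$ by $o(1)$.

Second, we may replace $X$ by $(1-\kappa)X+\kappa/\nu$ and send $\kappa\to0$ after $K\to\infty$. This multiplies $\mathcal M$ by $(1-\kappa)^2$. It mixes $\rho^{1/2}X\rho^{1/2}$ with $\nu^{-1}\mathbb 1\otimes\rho$. Since $|G|\le\ln\nu$, it changes $G$ by at most $2\kappa\ln\nu+h(\kappa)$, uniformly in $\rho$ and $K$.

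We thus take $\kappa/\nu\le X\le d$, with Kraus operators $V_a=X^{1/2}|a\rangle$ and $\Phi(\rho)=X^{1/2}\rho X^{1/2}$.

For $\varphi\in C_c^\infty(\mathbb R)$, define the filter $\varphi[A]_{mn}=\varphi(\omega_{mn})A_{mn}$. It is the integral of $A(s)$ against the Fourier transform of $\varphi$. Let $\mathcal P$ consist of the operator sequences built from $1$ and the operators $\varphi[X]$ by a fixed finite number of linear combinations, products, and filters. This class has three properties.

(i) Each element has uniformly bounded norm and frequencies. Hence every smooth function of $\omega$ acts on $\mathcal P$. This includes the powers of the map $\Delta A=\tau A\tau^{-1}$, which multiplies $A_{mn}$ by $e^{-\beta\omega_{mn}}$, and $(\Delta+c)^{-1}$ for $c>0$.

(ii) $X$ is a norm limit of elements of $\mathcal P$, uniformly in $K$. Indeed, filtering with $\varphi(\omega/R)$, where $\varphi(0)=1$, causes an error $O(\|[H_B,X]\|/R)$. By polynomial approximation, $X^{-1}$ is such a limit too.

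(iii) By Eq. (3) and dominated convergence, $\mathrm{Tr}[(\rho-\tau)A]\to0$ for $A\in\mathcal P$ and for uniform norm limits of such $A$.

Define

$$|A|=\sup_K\max_n\Big(\sum_a\|A|a,n\rangle\|^2\Big)^{1/2}.$$

For $u>0$, put $Z=uX^{-1}$. The key fact is that for each $\gamma>0$ there is a $w\in\mathcal P$ with

$$e=1-\Delta w-Zw,\qquad |e|\le\gamma. \tag{S1}$$

To prove it, let $c=u\nu/\kappa$, so that $0\le c-Z\le c-u/d$. Consider the map $\mathcal KA=(c-Z)(\Delta+c)^{-1}A$. By (i) and (ii), it acts on the completion of $\mathcal P$ in the norm $|\cdot|$, and its norm there is at most $1-u/(cd)<1$. Thus $A_*=\sum_{k\ge0}\mathcal K^k1$ lies in that completion and solves $(1-\mathcal K)A_*=1$. Choose $A\in\mathcal P$ with $|A-A_*|\le\gamma/2$, and set $w=(\Delta+c)^{-1}A$. Then $e=(1-\mathcal K)(A_*-A)$, which proves Eq. (S1).

## S2. Minimality of the canonical state and sufficiency of the criterion

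In an eigenbasis $|\psi_l\rangle$ of $\rho$, with eigenvalues $\rho_l$,

$$G(\rho)=-\sum_{a,l}\rho_l\langle a,\psi_l|X^{1/2}\ln[\Phi(\rho)/\rho_l]X^{1/2}|a,\psi_l\rangle .$$

Inserting $-\ln x=\int_0^\infty[(x+u)^{-1}-(1+u)^{-1}]\,du$ gives

$$G(\rho)=\int_0^\infty\Big[j_u(\rho)-\frac1{1+u}\Big]du,\qquad j_u(\rho)=\langle\rho^{1/2},(\Delta_\rho+Z)^{-1}\rho^{1/2}\rangle. \tag{S2}$$

Here $\Delta_\rho A=\rho A\rho^{-1}$, and $Z$ acts by left multiplication. Completing squares gives two variational formulas, the second being the parallel-sum formula [12]:

$$j_u(\rho)=\max_wJ(w,\rho),\qquad J(w,\rho)=\mathrm{Tr}\,\rho\,(w+w^\dagger-ww^\dagger-w^\dagger Zw), \tag{S3}$$

$$j_u(\rho)=\min_\zeta\left[\langle\zeta,\Delta_\rho^{-1}\zeta\rangle+\langle\rho^{1/2}-\zeta,Z^{-1}(\rho^{1/2}-\zeta)\rangle\right]. \tag{S4}$$

The choices $w=X/(d+u)$, $\zeta=\rho^{1/2}$, and $\zeta=0$ yield

$$(d+u)^{-1}\le j_u(\rho)\le\min(\nu,1/u).$$

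So $|j_u(\rho)-j_u(\tau)|$ is bounded by a fixed integrable function of $u$.

Take $w$ from Eq. (S1), put $\tilde w=\Delta^{1/2}w$, and define

$$J'(w,\rho)=\mathrm{Tr}\,\rho\,[\tilde w^\dagger\tilde w+(1-\Delta w)^\dagger Z^{-1}(1-\Delta w)].$$

For $\rho=\tau$, this is the bracket in Eq. (S4) at $\zeta=\tau^{1/2}\tilde w=(\Delta w)\tau^{1/2}$. Expanding, one finds $J'(w,\tau)-J(w,\tau)=\mathrm{Tr}(\tau e^\dagger Z^{-1}e)$. Therefore

$$J(w,\tau)\le j_u(\tau)\le J'(w,\tau)\le J(w,\tau)+d\gamma^2/u. \tag{S5}$$

For any dynamically equivalent $\rho$, property (iii) now gives

$$j_u(\rho)\ge J(w,\rho)=J(w,\tau)+o(1)\ge j_u(\tau)-d\gamma^2/u+o(1).$$

Since $\gamma$ is arbitrary, Fatou's lemma gives $\liminf[G(\rho)-G(\tau)]\ge0$. This proves Eq. (6).

Next let $\rho$ be stationary with $\mathcal M\to0$. Define $\partial A=\rho^{1/2}A-(\Delta^{1/2}A)\rho^{1/2}$. Then

$$(\partial A)_{mn}=A_{mn}\sqrt{\tau_m}\left(\sqrt{f_m}-\sqrt{f_n}\right),\qquad\partial(AA')=(\partial A)A'+(\Delta^{1/2}A)\,\partial A'.$$

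At bounded frequencies $\tau_m\le C\min(\tau_m,\tau_n)$, so $\|\partial\varphi[X]\|_2^2\le C\mathcal M$. The first identity shows that filters preserve the property $\|\partial A\|_2\to0$, and the second shows that products do. It therefore holds on all of $\mathcal P$.

Insert $\zeta=\rho^{1/2}\tilde w=(\Delta w)\rho^{1/2}+\partial\tilde w$ in Eq. (S4). This gives

$$j_u(\rho)\le J'(w,\rho)+o(1)=J'(w,\tau)+o(1)\le j_u(\tau)+d\gamma^2/u+o(1).$$

Dominated convergence yields $G(\rho)-G(\tau)\to0$. This is the "if" part of Eq. (9). The converse follows from Eq. (8).

## S3. Lower bound on the excess correlation

For stationary $\rho$, expanding the relative entropies gives

$$G(\rho)=D(\rho\|\tau)-D(\Phi\rho\|\Phi\tau)+\sum_n\rho_nY_n,\qquad Y_n=-\sum_a\langle n|V_a^\dagger\ln[\Phi(\tau)/\tau_n]V_a|n\rangle .$$

In particular, $G(\tau)=\sum_n\tau_nY_n$. Equation (8) thus follows from two statements:

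$$\sum_n(\rho_n-\tau_n)Y_n\to0, \tag{S6}$$

$$D(\rho\|\tau)-D(\Phi\rho\|\Phi\tau)\ge\mathcal M/(4d). \tag{S7}$$

*Proof of Eq. (S6).* As in Eq. (S2),

$$Y_n=\int_0^\infty\Big[R_n(u)-\frac1{1+u}\Big]du,\qquad R_n(u)=\sum_a\langle a,n|(\tau/\tau_n+Z)^{-1}|a,n\rangle .$$

Equation (S1) says that $(\tau/\tau_n+Z)w|a,n\rangle=(1-e)|a,n\rangle$. So $R_n(u)$ differs from $\sum_a\langle a,n|w|a,n\rangle$ by at most $\sqrt\nu\,d\gamma/u$. Property (iii) then gives $\sum_n(\rho_n-\tau_n)R_n(u)\to0$ for each $u$.

It remains to dominate the integrand. Monotonicity of the inverse gives $0\le R_n\le\min(\nu,1/u)$. For any vectors $\xi_a$, completing the square gives

$$R_n(u)\ge\frac1u-\sum_a\Big[\|Z^{1/2}(\xi_a-Z^{-1}|a,n\rangle)\|^2+\langle\xi_a|\tau/\tau_n|\xi_a\rangle\Big].$$

Let $\xi_a$ be the projection of $X|a,n\rangle/u$ on $|H_B-E_n|\le\ell$. The discarded part has norm at most $\|[H_B,X]\|/(u\ell)$. The sum is then at most $C/(u\ell^2)+Ce^{\beta\ell}/u^2$. Choosing $\ell=\ln u/(2\beta)$ gives $|R_n-1/u|\le C/(u\ln^2u)$ for $u\ge2$. This is integrable, which proves Eq. (S6).

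*Proof of Eq. (S7).* We keep the remainder in the resolvent proof of monotonicity of the relative entropy, in the spirit of Ref. [13]. One has [9]

$$D(\rho\|\tau)=\int_0^\infty\Big[k_u(\rho,\tau)-\frac1{1+u}\Big]du,\qquad k_u(\rho,\tau)=\max_y\mathrm{Tr}[\rho(y+y^\dagger)-\tau yy^\dagger-u\rho y^\dagger y].$$

For the commuting pair $(\rho,\tau)$, the maximizer is the diagonal operator $z$ with $z_n=f_n/(1+uf_n)$. Let $y$ be the maximizer for $(\Phi\rho,\Phi\tau)$, and set

$$F_a=yV_a-V_az,\qquad F'_a=V_a^\dagger y-zV_a^\dagger .$$

Expanding the squares and using $(\tau+u\rho)z=\rho$ gives

$$k_u(\rho,\tau)-k_u(\Phi\rho,\Phi\tau)=\sum_a\left(u\|F_a\rho^{1/2}\|_2^2+\|\tau^{1/2}F'_a\|_2^2\right).$$

Because $\sum_aV_aV_a^\dagger\le d$, this is at least

$$\frac1d\sum_{ab}\left(u\|V_a^\dagger F_b\rho^{1/2}\|_2^2+\|\tau^{1/2}F'_aV_b\|_2^2\right).$$

The unknown $y$ cancels in the difference $V_a^\dagger F_b-F'_aV_b=[z,X_{ab}]$. For complex numbers $\alpha,\alpha'$,

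$$u\rho_n|\alpha|^2+\tau_m|\alpha'|^2\ge\frac{|\alpha-\alpha'|^2}{(u\rho_n)^{-1}+\tau_m^{-1}}\ge\min(\tau_m,\tau_n)\,uz_n\,|\alpha-\alpha'|^2 .$$

Apply this to each matrix element and symmetrize using $x_{mn}=x_{nm}$. The left side of Eq. (S7) is then at least

$$\frac1{2d}\sum_{mn}x_{mn}\min(\tau_m,\tau_n)\int_0^\infty u(z_m+z_n)(z_m-z_n)^2\,du .$$

Since $dz_n/du=-z_n^2$, integration by parts turns the integral into $\frac12\int_0^\infty(z_m-z_n)^2du$. Since $\int_0^\infty z_n^2\,du=f_n$, the triangle inequality in $L^2$ bounds this below by $\frac12(\sqrt{f_m}-\sqrt{f_n})^2$. This proves Eq. (S7).

*Passage from Eq. (11) to Eq. (10).* Let $\theta$ be smooth and compactly supported in $(0,\infty)$, with $0\le\theta\le1$. All terms of $\mathcal M$ are nonnegative, so

$$\mathcal M\ge2\sum_{mn}\theta(\omega_{mn})x_{mn}[(1-2q)\rho_m+q^2\rho_n].$$

The right side has the form $\mathrm{Tr}(\rho X\varphi[X])$. By (iii), it equals $4\sum_{mn}\theta(\omega_{mn})x_{mn}(1-q)\tau_m+o(1)$. The cutoff can be removed uniformly in $K$. Near $\omega=0$ this follows from $1-q\le\beta\omega/2$ and $\sum x_{mn}\tau_m\le d$. At large $\omega$ it follows from $\sum x_{mn}\tau_m\omega_{mn}^2\le C$.

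## S4. Dependence on the shell width

Here $X$ is the original operator (4). For a bath projector $P$, Eq. (5) gives $G(P/\mathrm{Tr}_BP)=\mathrm{Tr}\,\eta(PXP)/\mathrm{Tr}_BP$.

*Exact value.* For a family of operators $A_E$, compare

$$\mathcal T[A]=\frac{\mathcal N_Ke^{-\beta E_K}}{Z_B}\mathrm{Tr}A_{E_K},\qquad\bar{\mathcal T}[A]=\int dE\,\frac{e^{-\beta E}}{Z_B}\mathrm{Tr}A_E .$$

First take $A_E=[g(H_B-E)X]^k$, with $g(x)=\int\hat g(s)e^{isx}ds$ smooth and compactly supported. Insert the Fourier representation in all factors but the first, and move the exponentials to the left. This gives

$$\frac{e^{-\beta E}}{Z_B}\mathrm{Tr}A_E=\int\prod_{j=2}^k\hat g(s_j)\,ds_j\;\mathrm{Tr}[\tau\,\phi_s(H_B-E)\,W_s],$$

where

$$\phi_s(x)=g(x)e^{\beta x+ix\sum_js_j},\qquad W_s=X(-s_2-\dots-s_k)\cdots X(-s_k)X .$$

In $\bar{\mathcal T}$, the inner trace becomes exactly $\mathrm{Tr}(\tau W_s)\int\phi_s$. In $\mathcal T$, it has the same value up to $o(1)$, by Eq. (12) and approximation of $\phi_s$ by step functions. It is bounded uniformly in $s$ and $K$. Dominated convergence gives $\mathcal T[A]-\bar{\mathcal T}[A]\to0$.

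Now choose $0\le g\le1$ equal to $\mathbb 1_{[-\delta,\delta]}$ outside two intervals of total length $\gamma$. Replace the factors $g(H_B-E)$ by $P_E$ one at a time, using $|\mathrm{Tr}(AA')|\le\|A\|_1\|A'\|$. Both functionals change by at most $C\gamma+o(1)$. They therefore agree asymptotically on every power of $P_EXP_E$.

Finally, approximate $\eta$ within $\gamma$ on $[0,d]$ by a polynomial vanishing at zero. The error in $\mathrm{Tr}\,\eta(P_EXP_E)$ is at most $\gamma\nu\,\mathrm{Tr}_BP_E$. Both weighted values of $\mathrm{Tr}_BP_E$ tend to $2\sinh(\beta\delta)/\beta$. This proves Eq. (13).

The same steps approximate the ratio in Eq. (13), uniformly over all baths, by integrals of the functions $\mathrm{Tr}(\tau W_s)$. It is therefore continuous under pointwise convergence of these functions, which proves property 1. By Eq. (S5), $G(\tau)$ is also continuous in the thermal correlation functions of $X$, on any family with bounded $\|[H_B,X]\|$.

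*Monotonicity.* Let $F(J)=\mathrm{Tr}\,\eta(P_JXP_J)$, where $P_J$ projects on energies in $J$. This set function is submodular [14]:

$$F(J\cup J')+F(J\cap J')\le F(J)+F(J').$$

Indeed, $\eta(x)=-x+\int_0^\infty[\ln(1+x/u)-x/(1+u)]\,du$. The linear terms are additive, and the logarithms of the principal minors of $1+X/u$ are submodular by the Hadamard–Fischer inequality.

Put $\bar F(L)=Z_B^{-1}\int dE\,e^{-\beta E}F([E,E+L))$. For $L\ge\ell>0$, take $J=[E,E+L)$ and $J'=[E+\ell,E+L+\ell)$, and integrate over $E$. The result is

$$\bar F(L+\ell)-\bar F(L)\le e^{\beta\ell}[\bar F(L)-\bar F(L-\ell)].$$

The normalization $\bar W(L)=(e^{\beta L}-1)/\beta$ obeys this relation with equality. Along $L=0,\ell,2\ell,\dots$, the ratio of the increments of $\bar F$ and $\bar W$ is thus nonincreasing. So is its weighted running mean $\bar F/\bar W$. Since $\ell$ is arbitrary and $\bar F$ is continuous, $I(\delta)=\Delta S_S^{\rm th}+\bar F(2\delta)/\bar W(2\delta)$ is nonincreasing.

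*Narrow shells.* Since $X\ge0$ and $\tau>0$, $X$ vanishes on $\ker\bar X\otimes\mathcal H_B$, which we discard. For $0\le x\le d$ and $\lambda\le y\le d$,

$$\frac{(x-y)^2}{2d}\le x\ln\frac xy-x+y\le\frac{(x-y)^2}{\lambda}.$$

By Klein's inequality, the same bounds hold under the trace with $x\to P_EXP_E$ and $y\to\bar X\otimes P_E$. Average them over $E$ as in Eq. (13). Because $\int dE\,e^{-\beta E}P_E\propto\tau$, the middle term becomes $I^{\rm pure}_{SB}-I(\delta)$. In the outer terms, the shells containing both $E_m$ and $E_n$ carry the weight

$$\sqrt{\tau_m\tau_n}\,\frac{\sinh[\beta(\delta-|\omega_{mn}|/2)_+]}{\sinh\beta\delta}. \tag{S8}$$

This proves Eq. (14).

## S5. Resonant level model

*Equivalence of ensembles.* The coupling is bounded because $\Omega^2K$ is. Odd products of coupling operators have no diagonal part in the occupation basis. The diagonal part of a product of $2r$ of them is a combination of indicators of occupation patterns of at most $r$ modes. The mode indices must pair up, so the absolute coefficients have a sum bounded uniformly in $K$. It therefore suffices to check Eqs. (3) and (12) on such indicators, uniformly over the choice of modes.

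In the state $\tau$ the occupations are independent, with means $n_k$ bounded away from $0$ and $1$. Fixing $r$ of them shifts the energy by a bounded amount. For any fixed $s_0$ and large $K$, the energy of the remaining modes has a characteristic function $\chi$ with

$$|\chi(s)|\le\exp\Big[-\sum_kn_k(1-n_k)(1-\cos s\epsilon_k)\Big]\le e^{-cK\min(s^2,1)},\qquad|s|\le s_0 .$$

Here $c>0$, and the last step follows by comparing the sum with an integral over the band.

This bound and the central limit theorem are the inputs to the standard Fourier proof of the nonlattice local limit theorem [15]. Inversion handles test functions with compactly supported Fourier transform, and approximation extends the result to intervals. The probability of any bounded shift of $J$ about the mean is therefore $[|J|+o(1)]/\mathcal N_K$, where $\mathcal N_K^2=2\pi\sum_k\epsilon_k^2n_k(1-n_k)$. This is Eq. (12).

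The lattice version, with $\epsilon_k$ replaced by $1$ and $|s|\le\pi$, proves Eq. (3) at fixed $N$. For the exponential window, changing $r$ occupations changes $f_n$ by a factor $e^{O(1/L)}$. So Eq. (3) holds whenever $L\to\infty$.

*Fixed particle number.* Only transitions leaving the sector contribute to $\mathcal M$. They come from the off-diagonal entries of Eq. (15), so

$$\mathcal M=2\sum_k|v_k|^2\left[\langle c_k^\dagger c_k\rangle_\rho\min(1,e^{\beta\epsilon_k})+\langle c_kc_k^\dagger\rangle_\rho\min(1,e^{-\beta\epsilon_k})\right].$$

The bracket tends uniformly to $2/(1+e^{\beta|\epsilon_k|})$. Equation (8) with $d=2$ gives Eq. (17).

*Narrow shells.* Let $\mu_k=|v_k|^2\sqrt{n_k(1-n_k)}$. The spectral measure entering $C(\delta)$ has weight $\mu_k$ at $\pm\epsilon_k$, and weight $2\mu_k\mu_l$ at $\epsilon_k-\epsilon_l$. Since $\mu_k=O(1/K)$, we have $\limsup_KC(\delta)=O(\delta)$.

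For the converse, divide the band into $\lceil\Lambda/\delta\rceil$ bins of width at most $\delta$. By the Cauchy–Schwarz inequality, pairs in a common bin carry weight at least $2(\sum_k\mu_k)^2/\lceil\Lambda/\delta\rceil$. For small $\delta$, the ratio of hyperbolic sines in Eq. (14) is bounded below on these pairs. When $T$ stays away from zero, so do $\sum_k\mu_k$ and $\lambda$. Both bounds in Eq. (14) are then of order $\delta$.

*Weak coupling.* The vector $(v_0,v_k)$ evolves under the one-particle Hamiltonian. Its root-mean-square energy deviation from $\epsilon_d$ is conserved and equals $\Omega\sqrt K$, which is also the norm of the tunneling term. Hence

$$\sum_k|v_k|^2(\epsilon_k-\epsilon_d)^2\le4K\Omega^2\to2\Gamma\Lambda/\pi .$$

As $\Gamma\to0$, this gives $\|b(s)-e^{-i\epsilon_ds}b\|\to0$ and $\mathrm{Tr}(\tau b^\dagger b)\to n$. All thermal correlation functions of $X$ thus converge to those of a single mode of energy $\epsilon_d$. By the continuity shown in Sec. S4, we may evaluate $G(\tau)$ and Eq. (13) on that mode.

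The level empties with probability $p$, and the mode occupation grows from $n$ to $n+p$. Therefore $\Delta S_S=S(\bar X)=h(p)$ and $G(\tau)=h(n+p)-h(n)$. Three kinds of shell contribute to Eq. (13), with weights obtained from Eq. (S8):

| States in the shell | Weight | $\mathrm{Tr}\,\eta(P_EXP_E)$ |
|---|---|---|
| empty mode only | $1-n-\vartheta$ | $h(T)$ |
| occupied mode only | $n-\vartheta$ | $0$ |
| both | $\vartheta$ | $\eta(1-T)+\eta(1+T)$ |

Summing these contributions gives Eq. (18).
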